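\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbM}{\mathbb M}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tsr}{\mathrm{tsr}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\Cu}{C^*_u}

\begin{document}

\title[Ranks of uniform Roe algebras]{On the stable rank and the real rank of uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the topological stable rank of the uniform Roe algebra of every metric space of bounded geometry. It is $1$, $2$ or $\infty$, and it is finite exactly when F\o lner sets can be found uniformly close to every point. We also show that the real rank is never more than one, and that it is zero for spaces of asymptotic dimension at most one. The case of the integers answers a question of K.~Li and R.~Willett.
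\end{abstract}

\maketitle

\section{Introduction}

Two invariants play the part of covering dimension for $C^*$-algebras: the topological stable rank of Rieffel~\cite{Rie} and the real rank of Brown and Pedersen~\cite{BP}. Let $\cA\subseteq\cB(\cH)$ be a unital $C^*$-algebra, and write $\cC_n(\cA)$ for the columns of length $n$ over $\cA$. Such a column has a left inverse over $\cA$ precisely when it is bounded below as an operator from $\cH$ to $\cH^{(n)}$. The \emph{stable rank} $\tsr(\cA)$ is the smallest $n\ge1$ for which these columns are dense in $\cC_n(\cA)$. The \emph{real rank} $\RR(\cA)$ is the smallest $n\ge0$ for which every column of $n+1$ selfadjoint elements is a limit of columns which have selfadjoint entries and are bounded below. Either rank is infinite if there is no such $n$.

Throughout, $X$ is a non-empty metric space of \emph{bounded geometry}. This means that $\kappa(R)=\sup_x|B(x,R)|$ is finite for each $R$, where $B(x,R)$ is the closed ball. For $F\subseteq X$ we put $B(F,R)=\bigcup_{x\in F}B(x,R)$, and $P_F$ denotes the projection of $\ell^2(X)$ onto $\ell^2(F)$. An operator $a$ has \emph{propagation} at most $R$ if $\langle ae_x,e_y\rangle=0$ whenever $d(x,y)>R$. The \emph{uniform Roe algebra} $\Cu(X)$ is the norm closure of the bounded operators of finite propagation~\cite{Roe}. For a countable group $G$ with a proper left invariant metric, it is isomorphic to $\ell^\infty(G)\rtimes_rG$.

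Two geometric notions will be needed. We have $\asdim X\le n$ if, for every $D>0$, the space can be partitioned into uniformly bounded sets of $n+1$ colours, with distinct sets of the same colour more than $D$ apart. A non-empty finite set $F$ is \emph{$(R,\eps)$-F\o lner} if $|B(F,R)|\le(1+\eps)|F|$, and $X$ is \emph{amenable} if such sets exist for all $R,\eps>0$.

The closest earlier work is that of Li and Willett~\cite{LW}. They proved that $\tsr(\Cu(X))=1$ if and only if $\asdim X=0$. At the other extreme, $\Cu(X)$ is properly infinite when $X$ is not amenable~\cite{RS,ALLW}, and its stable rank is then infinite. Rieffel's estimate for crossed products gives $\tsr(\Cu(\bbZ^d))\le d+1$. To our knowledge the stable rank has not been determined in general, nor has it been decided whether a finite value above $2$ can occur. Li and Willett also showed that the real rank is non-zero when $\bbZ^2$ embeds coarsely in $X$, and they asked whether $\Cu(\bbZ)$ has real rank zero. This question is raised again in~\cite{JW}.

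Our approach to the stable rank comes from non-selfadjoint operator algebras. Davidson, Levene, Marcoux and Radjavi~\cite[Theorem~2.1]{DLMR} proved that a nest algebra whose atoms grow quickly has right topological stable rank $2$; the calculation for all nests was completed in~\cite{DJ}. Their argument first makes the block diagonal part invertible. A dimension count then shows that much of each block is unused, and a small multiple of a partial isometry puts this spare room to work. For slowly growing atoms they pass instead to a limit along the nest, and find two isometries with orthogonal ranges in the quotient.

In the second section we carry out both halves of this plan for $\Cu(X)$. The F\o lner inequality takes the place of the growth condition. The new difficulty is that we have no partition of $X$ into F\o lner blocks, so the spare room is visible only through a trace estimate. We convert that estimate into a partial isometry by means of the theorem of Marcus, Spielman and Srivastava~\cite{MSS}.

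The third section concerns the real rank. We show that it is at most one for every $C^*$-algebra between $\ell^\infty(X)$ and $\cB(\ell^2(X))$, and that $\Cu(X)$ has real rank zero when $\asdim X\le1$.

\bigskip

We begin by collecting our tools. By Schur's test, a matrix of propagation at most $R$ with entries bounded by $C$ has norm at most $C\kappa(R)$. If the sets $X_i$ are disjoint and uniformly bounded, then $\Cu(X)$ contains the finite von Neumann algebra $\prod_i\cB(\ell^2(X_i))$. The following facts are from~\cite{Rie}; see also \cite[Theorem~1.1 and Proposition~1.4]{DLMR}.

\begin{thm}\label{rieffel}
The stable rank does not increase on passing to a quotient. A non-zero unital $C^*$-algebra containing two isometries with orthogonal ranges has infinite stable rank.
\end{thm}

We use Hall's marriage theorem, and also its weighted form below. For finite $I$ the latter is the max-flow min-cut theorem, and the general case follows by compactness.

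\begin{thm}\label{hall}
Let $\Gamma_i$, $i\in I$, be finite subsets of a set $Y$, and let $c:Y\to[0,\infty)$. Suppose that, for every finite $F\subseteq I$, the sum of $c$ over $\bigcup_{i\in F}\Gamma_i$ is at least $|F|$. Then there are probability distributions $\pi_i$ on $\Gamma_i$ with $\sum_i\pi_i(y)\le c(y)$ for all $y$.
\end{thm}

For a vector $v$, let $vv^*$ be the operator $\zeta\mapsto\langle\zeta,v\rangle v$. The next result is \cite[Theorem~1.4]{MSS}.

\begin{thm}\label{mss}
Let $\xi_1,\dots,\xi_m$ be independent random vectors in $\bbC^d$, each taking finitely many values. If $\sum_i\bbE\,\xi_i\xi_i^*=1$ and $\bbE\|\xi_i\|^2\le\beta$ for all $i$, then $\|\sum_i\xi_i\xi_i^*\|\le(1+\sqrt\beta)^2$ with positive probability.
\end{thm}

It will be applied in the following routine variant (compare~\cite{AW,BL}). Infinite sums of positive operators are taken in the strong topology.

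\begin{lem}\label{select}
Let $\alpha,\beta>0$. Let $\xi_i$, $i\in I$, be random vectors in a Hilbert space, each taking finitely many values, with $\|\xi_i\|^2\le\beta$ and $M:=\sum_i\bbE\,\xi_i\xi_i^*\le\alpha$. Then one can choose a value $v_i$ of each $\xi_i$ so that
\[ \sum_iv_iv_i^*\le M+2\sqrt{\alpha\beta}+\beta . \]
\end{lem}

\begin{proof}
If $I$ is finite, we may take the space to be finite dimensional and the vectors to be independent. Write $\alpha-M$ as a finite sum of operators $uu^*$ with $\|u\|^2\le\beta$, and adjoin these $u$ to the family as constant random vectors. After scaling by $\alpha^{-1/2}$, Theorem~\ref{mss} gives values with
\[ \sum_iv_iv_i^*+\alpha-M\le(\sqrt\alpha+\sqrt\beta)^2, \]
as required.

In general, the possible choices form a compact product of finite sets. For finite $I_0\subseteq I$, the choices whose partial sum over $I_0$ obeys the stated bound form a non-empty closed set. These sets decrease as $I_0$ grows, and any point in their intersection will do.
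\end{proof}

\section{Stable rank}

Following Ma and Wu~\cite{MW}, we call $X$ \emph{ubiquitously amenable} if for all $R,\eps>0$ there is an $S$ such that every ball of radius $S$ contains an $(R,\eps)$-F\o lner set. Graphs with this property are the F\o lner graphs of Elek and Tim\'ar~\cite{ET}. Spaces of asymptotic dimension zero clearly have it. Our principal result says that this property decides whether the stable rank is finite.

\begin{thm}\label{main}
Let $X$ be a metric space of bounded geometry. Then
\[
\tsr(\Cu(X))=
\begin{cases}
1&\text{if $\asdim X=0$,}\\
2&\text{if $X$ is ubiquitously amenable and $\asdim X>0$,}\\
\infty&\text{if $X$ is not ubiquitously amenable.}
\end{cases}
\]
\end{thm}

No assumption such as property~A is made, so the algebra need not be nuclear. In this section we write $\cA=\Cu(X)$. The infinite case is the easier one. The quotient used for it is the analogue of the limit homomorphism in \cite[Section~2.6]{DLMR}.

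\begin{prop}\label{infinite}
If $X$ is not ubiquitously amenable, then a non-zero quotient of $\cA$ contains two isometries with orthogonal ranges.
\end{prop}

\begin{proof}
There are $R,\eps>0$ and points $x_n$ such that $B(x_n,n)$ contains no $(R,\eps)$-F\o lner set. Choose $m$ with $(1+\eps)^m\ge2$, and put $R'=mR$. Enlarging a set $m$ times by $R$, we see that
\begin{equation}\label{double}
|B(F,R')|\ge2|F|\quad\text{whenever}\quad F\subseteq B(x_n,n-R').
\end{equation}
We shall find a set $E\subseteq X$ and a proper closed ideal $\cJ$ such that $1-P_E\in\cJ$ and $|B(F,R')|\ge2|F|$ for all finite $F\subseteq E$.

If $(x_n)$ has a bounded subsequence, take $E=X$ and $\cJ=0$. Otherwise choose $y_k=x_{n_k}$ with $n_k\ge k+R'$ so that the balls $B(y_k,k+R')$ are disjoint. By~\eqref{double}, the set $E=\bigcup_kB(y_k,k)$ has the doubling property. Let
\[ \cJ=\{a\in\cA:\ \lim_k\|aP_{B(y_k,r)}\|=0\text{ for every }r>0\}. \]
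This is a closed left ideal which contains $1-P_E$ but not $1$. It is also a right ideal, because $bP_{B(y,r)}=P_{B(y,r+s)}bP_{B(y,r)}$ when $b$ has propagation at most $s$.

Hall's theorem now gives two injections of $E$ into $X$ which have disjoint ranges and move points by at most $R'$. They define $s_1,s_2\in\cA$ with $s_i^*s_i=P_E$ and $s_1^*s_2=0$. Their images in $\cA/\cJ$ are the required isometries.
\end{proof}

For the upper bound we need F\o lner sets near an arbitrary finite set. The following lemma is essentially contained in \cite{MW,ET}.

\begin{lem}\label{folner}
Let $X$ be ubiquitously amenable and let $R>0$. There is an $S$ such that, for every non-empty finite $F\subseteq X$, the set $B(F,S)$ contains an $(R,\frac14)$-F\o lner set $F'$ with $|F'|\ge|F|$.
\end{lem}

\begin{proof}
Choose $S_0$ so that each $B(x,S_0)$ contains an $(R,\frac14)$-F\o lner set $E_x$. Choose $m$ with $(5/4)^m\ge\kappa(2S_0)$, and put $S=mR+S_0$. Let $F_0=F$ and $F_{j+1}=B(F_j,R)$. If $|F_{j+1}|\le\frac54|F_j|$ for some $j<m$, take $F'=F_j$.

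Otherwise $|F_m|\ge\kappa(2S_0)|F|$. A maximal subset $D$ of $F_m$ whose points are more than $2S_0$ apart then has at least $|F|$ elements. The sets $E_x$, $x\in D$, are disjoint, so their union $F'$ is again $(R,\frac14)$-F\o lner.
\end{proof}

For $F\subseteq X$ write $\widetilde F=F\times\{1,2\}$, so that an element of $\cC_2(\cA)$ maps $\ell^2(X)$ into $\ell^2(\widetilde X)$. The next lemma contains the dimension count.

\begin{lem}\label{room}
Let $X$ be ubiquitously amenable, let $T\in\cC_2(\cA)$ have entries of finite propagation, and let $\eta>0$. There is a $W\in\cC_2(\cA)$ such that
\begin{enumerate}
\item[(a)] $\|We_x\|=1$ for all $x\in X$, and $\|W\|^2\le6$;
\item[(b)] $\|T^*\zeta\|\le\eta\|\zeta\|$ for all $\zeta$ in the range of $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R>0$ bound the propagation of the entries of $T$, and take $S$ from Lemma~\ref{folner}. Put $g(t)=\max\{0,1-t/\eta^2\}$ and $q=g(TT^*)\in\bbM_2(\cA)$. Then $q$ is a positive contraction which is the identity on $\ker T^*$, and the inequality in (b) holds on its range. Define
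\[ w(y)=\|qe_y\|^2\qquad(y\in\widetilde X). \]

Let $F$ be a non-empty finite set, and let $F'$ be as in Lemma~\ref{folner}. The operator $T^*$ maps $\ell^2(\widetilde{F'})$ into $\ell^2(B(F',R))$. It therefore vanishes on a subspace of $\ell^2(\widetilde{F'})$ of dimension at least
\[ 2|F'|-\tfrac54|F'|\ge\tfrac34|F|. \]
The sum of $w$ over $\widetilde{F'}$ is the squared Hilbert--Schmidt norm of the restriction of $q$ to $\ell^2(\widetilde{F'})$. Hence it is at least $\frac34|F|$.

Put $\tau=1/(8\kappa(S))$ and
\[ \Gamma_x=\{y\in B(x,S)\times\{1,2\}:\ w(y)\ge\tau\}. \]
The set $B(F,S)\times\{1,2\}$ has at most $2\kappa(S)|F|$ points, so those with $w(y)<\tau$ have total weight at most $\frac14|F|$. Thus the sum of $2w$ over $\bigcup_{x\in F}\Gamma_x$ is at least $|F|$. By Theorem~\ref{hall} there are probability distributions $\pi_x$ on $\Gamma_x$ with $\sum_x\pi_x(y)\le2w(y)$.

Let $\xi_x$ be the random unit vector $w(y)^{-1/2}qe_y$, where $y$ has distribution $\pi_x$. Then
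\[ \sum_x\bbE\,\xi_x\xi_x^*\le2\sum_y(qe_y)(qe_y)^*=2q^2\le2. \]
Lemma~\ref{select} provides points $y(x)\in\Gamma_x$ such that the corresponding unit vectors $v_x$ satisfy $\sum_xv_xv_x^*\le3+2\sqrt2<6$.

Define $Ke_x=w(y(x))^{-1/2}e_{y(x)}$. The two entries of $K$ have propagation at most $S$ and matrix coefficients at most $\tau^{-1/2}$, so $K\in\cC_2(\cA)$. The operator $W=qK$ satisfies $We_x=v_x$ and $WW^*=\sum_xv_xv_x^*$, and its range lies in that of $q$.
\end{proof}

Call $Z\subseteq X$ \emph{sparse} if there are $r>0$ and pairwise disjoint sets $C_z\subseteq B(z,r)$, $z\in Z$, with $600$ points each. We now fit any sparse set into the spare room. The device of passing to a complementary Gram matrix, in order to get a lower bound from Theorem~\ref{mss}, is used in the same way by Bownik and Londner~\cite{BL}.

\begin{prop}\label{isometry}
Let $X$ be ubiquitously amenable, let $Z\subseteq X$ be sparse, let $T\in\cC_2(\cA)$ and let $\eta>0$. There is a $V\in\cC_2(\cA)$ with $V^*V=P_Z$ and $\|V^*T\|\le\eta$.
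\end{prop}

\begin{proof}
Since $V$ will be a contraction and $\eta$ is arbitrary, we may assume that $T$ has entries of finite propagation. Take $W$ from Lemma~\ref{room}, and put $G=6-W^*W$. Then $0\le G\le6$, and $\|G^{1/2}e_x\|^2=5$ for all $x$.

For $z\in Z$, let $\xi_z=G^{1/2}e_x$ with $x$ uniformly distributed in $C_z$. As the sets $C_z$ are disjoint, $\sum_z\bbE\,\xi_z\xi_z^*\le G/600\le1/100$. Lemma~\ref{select} selects points $x(z)\in C_z$. Define $Ue_z=e_{x(z)}$ for $z\in Z$, and $Ue_x=0$ for $x\notin Z$. Then $U\in\cA$ and $U^*U=P_Z$, and the conclusion of that lemma gives
\[ G^{1/2}UU^*G^{1/2}\le\frac1{100}+\frac{2\sqrt5}{10}+5<\frac{11}2. \]
Therefore $U^*GU\le\frac{11}2P_Z$, which says that $(WU)^*(WU)\ge\frac12P_Z$.

Let $V=WU|WU|^{-1}$, the inverse being taken in $P_Z\cA P_Z$. Then $V^*V=P_Z$, and $\|T^*V\|\le\eta$ by Lemma~\ref{room}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
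The infinite case follows from Proposition~\ref{infinite} and Theorem~\ref{rieffel}. By~\cite{LW}, the stable rank is $1$ exactly when $\asdim X=0$. It remains to prove that $\tsr(\cA)\le2$ when $X$ is ubiquitously amenable.

It suffices to approximate a column whose entries $a,b$ have propagation at most $R$, for some $R>0$. Form a graph on $X$ by joining points at distance at most $R$. Let $X_0$ be the union of its components with fewer than $600$ points. If $z\notin X_0$, then $B(z,600R)$ has at least $600$ points. By bounded geometry and greedy colouring, $X\setminus X_0$ can be partitioned into finitely many sets $Z_1,\dots,Z_m$, in each of which distinct points are more than $1200R$ apart. Each $Z_j$ is sparse.

Fix $\eps>0$. The operator $aP_{X_0}$ lies in the finite von Neumann algebra $\prod_C\cB(\ell^2(C))\subseteq\cA$, where $C$ runs over the components in $X_0$. Write $aP_{X_0}=u|aP_{X_0}|$ with $u$ a unitary of that algebra. Replacing $a$ by $a+\eps u$ makes the column bounded below on $\ell^2(X_0)$.

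We now adjoin the sets $Z_j$ one at a time. Suppose that $T\in\cC_2(\cA)$ is bounded below by $c>0$ on $\ell^2(E)$, and that $Z$ is sparse and disjoint from $E$. Set
\[ L=\frac1\eps\Big(1+\frac{\|T\|+\eps}c\Big)\quad\text{and}\quad\eta=\frac1{2L}. \]
Take $V$ from Proposition~\ref{isometry}, and let $T'=T+\eps V$. Let $\zeta\in\ell^2(E\cup Z)$. From $V^*T'=V^*T+\eps P_Z$ and $T'P_E=TP_E$ we obtain
\begin{align*}
\eps\|P_Z\zeta\|&\le\|T'\zeta\|+\eta\|\zeta\|,\\
c\|P_E\zeta\|&\le\|T'\zeta\|+(\|T\|+\eps)\|P_Z\zeta\|.
\end{align*}
Consequently
\[ \|\zeta\|\le\|P_E\zeta\|+\|P_Z\zeta\|\le(c^{-1}+L)\|T'\zeta\|+\tfrac12\|\zeta\|. \]
So $T'$ is bounded below on $\ell^2(E\cup Z)$.

After $m$ such steps the column is bounded below on $\ell^2(X)$, and it has moved by at most $(m+1)\eps$. Since $m$ does not depend on $\eps$, the proof is complete.
\end{proof}

\begin{cor}
Let $G$ be a countable group. The stable rank of $\ell^\infty(G)\rtimes_rG$ is $1$ if $G$ is locally finite, $2$ if $G$ is amenable but not locally finite, and $\infty$ otherwise.
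\end{cor}

\begin{proof}
Left translations are isometries, so an amenable group is ubiquitously amenable. Also $\asdim G=0$ exactly when every ball about the identity generates a finite subgroup.
\end{proof}

For general spaces amenability is not enough. A regular tree of degree three with one infinite ray attached is amenable. It is not ubiquitously amenable, so its uniform Roe algebra has infinite stable rank.

\section{Real rank}

Selfadjoint columns do not meet the obstruction of Proposition~\ref{infinite}. In fact our upper bound for the real rank uses no geometry at all.

\begin{thm}\label{rrone}
Let $X$ be a countable set, and let $\cA$ be a $C^*$-algebra with $\ell^\infty(X)\subseteq\cA\subseteq\cB(\ell^2(X))$. Then $\RR(\cA)\le1$.
\end{thm}

The first step is a deterministic counterpart of Wegner's estimate for random potentials~\cite{Weg}.

\begin{lem}\label{wegner}
Let $a\in\cB(\ell^2(X))$ be selfadjoint, and let $\eps,\delta>0$. There is a function $v:X\to\{-\eps,\eps\}$ such that the spectral projection $p$ of $a+v$ for $[-\delta,\delta]$ satisfies $\|pe_x\|^2\le2\delta/\eps$ for all $x$.
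\end{lem}

\begin{proof}
Put $G_x=\langle(a+v-i\delta)^{-1}e_x,e_x\rangle$. The imaginary part of $(t-i\delta)^{-1}$ is positive on the real line, and is at least $1/(2\delta)$ on $[-\delta,\delta]$. So it is enough to arrange that $|G_x|\le1/\eps$ for all $x$.

If $X$ is finite, choose $v$ to maximize the non-zero quantity $|\det(a+v-i\delta)|$. Changing the sign of $v(x)$ multiplies the determinant by $1-2v(x)G_x$. Hence $|1-2v(x)G_x|\le1$, and so $|G_x|\le1/\eps$.

In general, let finite sets $X_n$ increase to $X$, and choose $v_n$ in this way for the compression $a_n$ of $a$ to $\ell^2(X_n)$. Extend $a_n$ and $v_n$ by zero. Along a subsequence, $v_n$ converges pointwise to some $v$. The bounded sequence of selfadjoint operators $a_n+v_n$ then converges strongly to $a+v$. The resolvents converge strongly as well, and the bound passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rrone}]
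Let $a,b\in\cA$ be selfadjoint, and let $0<\eps<1$. Choose $\delta>0$ so small that the numbers $\beta=8\delta/\eps$ and $\gamma=2\sqrt{2\beta}+\beta$ satisfy $\gamma+\cos\eps<1$. Lemma~\ref{wegner} gives functions $v,w$ and spectral projections $p,q$ of $a+v$ and $b+w$, respectively. These projections need not lie in $\cA$.

Let $f_x=(pe_x,qe_x)$ and $M=\sum_xf_xf_x^*$. Then $M\le2$ and $2\|f_x\|^2\le\beta$. Apply Lemma~\ref{select} to the random vectors which equal $\sqrt2(f_x,0)$ or $\sqrt2(0,f_x)$ with probability $\frac12$ each. We obtain a partition $X=X_+\sqcup X_-$ for which $M_\pm=\sum_{x\in X_\pm}f_xf_x^*$ satisfy $2M_\pm\le M+\gamma$. As $M=M_++M_-$, this means that $\|M_+-M_-\|\le\gamma$.

Put $\sigma=P_{X_+}-P_{X_-}$. The $(1,2)$ entry of $M_+-M_-$ is $p\sigma q$. So the unitary $u=\cos\eps+i\sigma\sin\eps\in\ell^\infty(X)$ satisfies
\[ \|u-1\|\le\eps\quad\text{and}\quad\|puq\|\le\cos\eps+\gamma<1. \]
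Let $a'=a+v$ and $b'=u(b+w)u^*$. These are selfadjoint elements of $\cA$, with $\|a'-a\|\le\eps$ and $\|b'-b\|\le\eps(1+2\|b\|)$.

Suppose that there were unit vectors $\zeta_n$ with $a'\zeta_n\to0$ and $b'\zeta_n\to0$. Then $\zeta_n-p\zeta_n\to0$ and $\zeta_n-uqu^*\zeta_n\to0$, which forces $\|puqu^*\|=1$. This is a contradiction, so the column with entries $a',b'$ is bounded below.
\end{proof}

We turn to the question of Li and Willett.

\begin{thm}\label{rrzero}
If $X$ has bounded geometry and $\asdim X\le1$, then $\Cu(X)$ has real rank zero. In particular, $\RR(\Cu(\bbZ))=0$.
\end{thm}

We shall move a selfadjoint operator into a finite von Neumann subalgebra by a small perturbation. The tool is Lin's theorem~\cite{Lin}: for each $\eta>0$ there is a $\delta>0$, independent of $n$, such that any two selfadjoint contractions in $\bbM_n$ whose commutator has norm less than $\delta$ lie within $\eta$ of a commuting selfadjoint pair. The link between almost commuting matrices and almost reducing projections for band matrices goes back to Davidson~\cite{Dav}.

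\begin{proof}
Let $a$ be a selfadjoint contraction of propagation at most $R$, where $R>0$. Fix $0<\eta<1/16$, take $\delta$ from Lin's theorem, and choose $L>R\kappa(R)/\delta$. Partition $X$ into $U=\bigsqcup_iU_i$ and $V=\bigsqcup_jV_j$, where the pieces are uniformly bounded and distinct pieces of the same family are more than $2L+5R$ apart. The sets $U_i^+=B(U_i,L+2R)$ are then more than $R$ apart. So are the sets $W_{ij}=U_i^+\cap V_j$, whose union is
\[ W=\{x:\ 0<d(x,U)\le L+2R\}. \]
Thus $a_W=P_WaP_W$ belongs to $\cD=\prod_{i,j}\cB(\ell^2(W_{ij}))$.

Let $h(x)$ be $1$ if $d(x,U)\le R$, be $0$ if $d(x,U)\ge R+L$, and be affine in $d(x,U)$ in between. Schur's test gives $\|[h,a_W]\|\le R\kappa(R)/L<\delta$. Lin's theorem, applied in each block, yields commuting selfadjoint $h',a'\in\cD$ within $\eta$ of $hP_W$ and $a_W$.

For the moment we work in $\cD$, and write $1$ for its unit. Let $p'$ be the spectral projection of $h'$ for $(\frac12,\infty)$. Let $Q_0$, $Q$ and $Q_1$ be the projections given by the subsets of $W$ on which $h=0$, $0<h<1$ and $h=1$. Then
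\[ \|p'Q_0\|\le2\|h'Q_0\|\le2\eta,\qquad\|(1-p')Q_1\|\le2\|(1-h')Q_1\|\le2\eta. \]
For $c=Q_1+Qp'Q$ we have
\[ p'-c=p'Q_0+(p'-1)Q_1+Q_0p'Q+Q_1(p'-1)Q, \]
so $\|p'-c\|\le8\eta$. Hence the spectral projection $p_0$ of $c$ for $(\frac12,\infty)$ is within $16\eta$ of $p'$. It has the form $p_0=Q_1+p_1$ with $p_1\le Q$. Since $p'$ commutes with $a'$, we get $\|[p_0,a_W]\|\le34\eta$.

Now return to $\ell^2(X)$, and put
\[ p=P_U+p_0=P_{\{h=1\}}+p_1. \]
Every point within $R$ of $\{0<h<1\}$ lies in $W$. If $d(x,y)\le R$ and $h(x)=1>h(y)$, then $x$ and $y$ also lie in $W$. It follows that
\[ [p,a]=P_W[p,a]P_W=[p_0,a_W]. \]
So $a$ is within $34\eta$ of $b=pap+p^\perp ap^\perp$.

Let $\cD_1=\prod_i\cB(\ell^2(U_i^+))$ and $\cD_2=\prod_j\cB(\ell^2(V_j))$. Both contain $\cD$, so $p\in\cD_1$ and $p^\perp=P_V-p_0\in\cD_2$. The compressions of $a$ to $\bigcup_iU_i^+$ and to $V$ lie in $\cD_1$ and $\cD_2$, respectively. Therefore $b$ belongs to the von Neumann algebra $p\cD_1p\oplus p^\perp\cD_2p^\perp$, which is a unital subalgebra of $\Cu(X)$. There it is a limit of invertible selfadjoint elements. As $\eta$ was arbitrary, the theorem follows.
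\end{proof}

In the other direction, the $K$-theoretic obstruction which Li and Willett found for $\bbZ^2$ is also present in the hyperbolic plane. The permutations below are modelled on the network of Chalker and Coddington~\cite{CC}. We use the facts that real rank zero passes to corners and matrix algebras, and that it allows projections to be lifted from quotients~\cite{BP}.

\begin{prop}\label{plane}
If the hyperbolic plane embeds coarsely in $X$, then $\RR(\Cu(X))=1$.
\end{prop}

\begin{proof}
Tile the plane by regular right-angled pentagons. Fix a closed half-plane whose boundary $\ell$ is a union of edges. Let $Y$ be the set of directed edges in this half-plane, metrized by identifying each with the point one third of the way along it. The coarse embedding of $Y$ in $X$ has fibres of bounded size. It therefore identifies $\cA=\Cu(Y)$ with a corner of some $\bbM_n(\Cu(X))$. By Theorem~\ref{rrone}, it suffices to show that $\RR(\cA)\ne0$.

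Let $\iota$ reverse each directed edge, and let $\rho$ send it to the next member of $Y$ in the cyclic order about its initial vertex. The orbits of $\rho\iota$ trace the boundaries of the faces. There is a cycle of length five for each pentagon, and one infinite orbit along $\ell$. Regarding these permutations as unitaries in $\cA$, we have $\rho\iota=st$, where $t^5=1$ and $s$ is the bilateral shift on the infinite orbit and the identity elsewhere. As $\rho$, $\iota$ and $t$ have finite spectrum, $[s]=0$ in $K_1(\cA)$.

Let $\cJ$ be the closure of the operators in $\cA$ supported within a bounded distance of $\ell$. This is an ideal containing $s-1$. Let $P$ be the projection given by the points of $Y$ on one side of a geodesic perpendicular to $\ell$. It commutes with $\cJ$ modulo the compact operators, so the Fredholm index of the compression to its range defines a homomorphism $K_1(\cJ)\to\bbZ$. Its value at $[s]$ is $\pm1$.

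Thus $K_1(\cJ)\to K_1(\cA)$ is not injective. By the six-term exact sequence, $K_0(\cA)\to K_0(\cA/\cJ)$ is not surjective. Some projection in a matrix algebra over $\cA/\cJ$ therefore fails to lift, and $\RR(\cA)\ne0$.
\end{proof}

\begin{cor}
\begin{enumerate}
\item[(a)] For $d\ge2$, the algebra $\Cu(\bbZ^d)$ has real rank $1$.
\item[(b)] For a hyperbolic group $G$, the real rank of $\ell^\infty(G)\rtimes_rG$ is $0$ if $G$ is virtually free, and is $1$ otherwise.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) combines Theorem~\ref{rrone} with the lower bound of~\cite{LW}. A finitely generated virtually free group is quasi-isometric to a tree, so Theorem~\ref{rrzero} applies to it. By a theorem of Bonk and Kleiner~\cite{BK}, the hyperbolic plane embeds quasi-isometrically in every other hyperbolic group, and Proposition~\ref{plane} applies.
\end{proof}

We have not found a geometric condition which separates real rank zero from real rank one for all spaces.

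\smallskip
\noindent\textbf{Question 1.} Does $\RR(\Cu(X))=0$ imply that $\asdim X\le1$?
\smallskip

Theorem~\ref{rrone} needed only the diagonal operators, whereas Theorem~\ref{main} relied on the metric.

\smallskip
\noindent\textbf{Question 2.} Does every $C^*$-algebra between $\ell^\infty(X)$ and $\cB(\ell^2(X))$ have stable rank $1$, $2$ or $\infty$?

\begin{thebibliography}{99}

\bibitem{AW} C.~Akemann and N.~Weaver, \emph{A Lyapunov-type theorem from Kadison--Singer}, Bull. London Math. Soc. \textbf{46} (2014), 517--524.

\bibitem{ALLW} P.~Ara, K.~Li, F.~Lled\'o and J.~Wu, \emph{Amenability and uniform Roe algebras}, J. Math. Anal. Appl. \textbf{459} (2018), 686--716.

\bibitem{BK} M.~Bonk and B.~Kleiner, \emph{Quasi-hyperbolic planes in hyperbolic groups}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2491--2494.

\bibitem{BL} M.~Bownik and I.~Londner, \emph{On syndetic Riesz sequences}, Israel J. Math. \textbf{233} (2019), 113--131.

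\bibitem{BP} L.G.~Brown and G.K.~Pedersen, \emph{$C^*$-algebras of real rank zero}, J. Funct. Anal. \textbf{99} (1991), 131--149.

\bibitem{CC} J.T.~Chalker and P.D.~Coddington, \emph{Percolation, quantum tunnelling and the integer Hall effect}, J. Phys. C \textbf{21} (1988), 2665--2679.

\bibitem{Dav} K.R.~Davidson, \emph{Almost commuting Hermitian matrices}, Math. Scand. \textbf{56} (1985), 222--240.

\bibitem{DJ} K.R.~Davidson and Y.Q.~Ji, \emph{Topological stable rank of nest algebras}, arXiv:0804.1388.

\bibitem{DLMR} K.R.~Davidson, R.~Levene, L.W.~Marcoux and H.~Radjavi, \emph{On the topological stable rank of non-selfadjoint operator algebras}, arXiv:0706.2447.

\bibitem{ET} G.~Elek and \'A.~Tim\'ar, \emph{Strong almost finiteness}, preprint, 2023.

\bibitem{JW} A.~Jaime and R.~Willett, \emph{Complexity rank for $C^*$-algebras}, preprint, 2022.

\bibitem{LW} K.~Li and R.~Willett, \emph{Low-dimensional properties of uniform Roe algebras}, J. London Math. Soc. (2) \textbf{97} (2018), 98--124.

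\bibitem{Lin} H.~Lin, \emph{Almost commuting selfadjoint matrices and applications}, Fields Inst. Commun. \textbf{13}, Amer. Math. Soc., 1997, 193--233.

\bibitem{MW} X.~Ma and J.~Wu, \emph{Almost elementariness and fiberwise amenability for \'etale groupoids}, preprint, 2020.

\bibitem{MSS} A.W.~Marcus, D.A.~Spielman and N.~Srivastava, \emph{Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. (2) \textbf{182} (2015), 327--350.

\bibitem{Rie} M.A.~Rieffel, \emph{Dimension and stable rank in the $K$-theory of $C^*$-algebras}, Proc. London Math. Soc. (3) \textbf{46} (1983), 301--333.

\bibitem{Roe} J.~Roe, \emph{Lectures on coarse geometry}, University Lecture Series \textbf{31}, Amer. Math. Soc., 2003.

\bibitem{RS} M.~R\o rdam and A.~Sierakowski, \emph{Purely infinite $C^*$-algebras arising from crossed products}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 273--293.

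\bibitem{Weg} F.~Wegner, \emph{Bounds on the density of states in disordered systems}, Z. Phys. B \textbf{44} (1981), 9--15.

\end{thebibliography}

\end{document}
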